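\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Norm inflation for the dispersive quasi-geostrophic equation]
{Norm inflation in every Sobolev space of positive order for the periodic quasi-geostrophic equation with dispersive forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dispersive quasi-geostrophic equation, norm inflation, growth of Sobolev norms, shear flows}
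\subjclass[2020]{35Q35, 35B35, 76B03}

\begin{abstract}
We study the 2D quasi-geostrophic equation with dissipation $\kappa(-\Delta)^{\alpha/2}\theta$, $0<\alpha\leqslant1$, and dispersive forcing $Au_2$ on the torus and on the cylinder. We show that no amount of dispersion controls any positive number of derivatives uniformly in $\kappa$. For $\kappa=0$ and arbitrary $A$ and $s$, we construct solutions which start with size $\eps$ in $H^s$, stay smooth up to the time $e^{1/\eps}$, and satisfy $\|\theta(t)\|_{H^\beta}\geqslant\eps^{\gamma}t^\beta$ for all $\beta>0$, where $\gamma=\gamma(s)$. The range of $\beta$ is optimal because the $L^2$ norm is conserved. For $\kappa>0$, inflation persists as long as $|A|$ is below a negative power of $\kappa$. Finally, on the cylinder, a generic smooth inviscid solution either blows up or is unbounded in every $H^\beta$ with $\beta>0$.
\end{abstract}
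\maketitle

\section{Introduction}
This paper concerns the 2D quasi-geostrophic equation with fractional dissipation and dispersive forcing,
\begin{equation}\label{eq}
\begin{cases}
\partial_t\theta+\kappa(-\Delta)^{\frac\alpha2}\theta+u\cdot\nabla\theta+Au_2=0, & t>0,\ x\in\Omega,\\
u=(-\mathcal R_2\theta,\mathcal R_1\theta), & t>0,\ x\in\Omega,\\
\theta(0,x)=\theta_0(x), & x\in\Omega.
\end{cases}
\end{equation}
Here $0<\alpha\leqslant1$, $\kappa\geqslant0$, $A\in\R$ and $\mathcal R_k=\partial_{x_k}(-\Delta)^{-1/2}$. The domain is periodic in the zonal variable:
\[
\Omega=\T\times\Y,\qquad \T=\R/2\pi\Z,\qquad \Y=\T\ \text{ or }\ \Y=\R .
\]
The temperature $\theta$ is real valued, and it has mean zero if $\Omega=\T^2$. We put $H^\infty=\bigcap_sH^s(\Omega)$. The $L^2$ norm of a smooth solution does not increase. For $h>0$, the function
\begin{equation}\label{scale}
h\,\theta(ht,x)
\end{equation}
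solves \eqref{eq} with $(\kappa,A)$ replaced by $(h\kappa,hA)$. Thus large dispersion is the same as small data when $\kappa=0$.

A basic question about \eqref{eq} is whether dispersion can take over the role of dissipation. In other words, does a large $|A|$ keep smooth solutions bounded in a space of positive regularity, however small $\kappa$ is? We show that on $\Omega$ it does not, for any choice of the two regularity indices.

We first review the case $A=\kappa=0$. On $\T^2$, Kiselev--Nazarov \cite{KN2} found small perturbations of a shear flow whose high Sobolev norms become large. He--Kiselev \cite{HK} and Drivas--Elgindi--Jeong \cite{DEJ} constructed solutions that either blow up or have unbounded derivatives. Below the well-posedness threshold $H^2$, norm inflation and instantaneous loss of regularity were obtained in \cite{CM,CMO}. The arguments of \cite{HK,DEJ} use symmetries and the geometry of the level sets of $\theta$. That geometry is absent for small data when $A\neq0$. The transported scalar is then $\theta+Ax_2$, and all its initial level sets are nearly horizontal graphs.

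For $A\ne0$, the literature has mostly been concerned with stabilization. Kiselev--Nazarov \cite{KN1} proved global regularity on $\T^2$ for $\alpha=1$ and $\kappa>0$. On $\R^2$, Cannone--Miao--Xue \cite{CMX} proved global regularity for $\alpha<1$, $\kappa>0$ and large $A$. Fujii \cite{F} then gave an explicit threshold for $|A|$ in terms of Sobolev norms of $\theta_0$. This threshold diverges like a negative power of $\kappa$ as $\kappa\to0$. For $\kappa=0$ on $\R^2$, Elgindi--Widmayer \cite{EW} and Jurja--Widmayer \cite{JW} proved that localized data of size $\eps$ remain small for times of order $\eps^{-4/3}$ and $\eps^{-2}$, respectively.

In the following statement, $\mathbf 1_{\{|D_{x_2}|\geqslant t\}}$ is the Fourier projection onto $|\xi_2|\geqslant t$.

\begin{thm}\label{main}
Let $0<\alpha\leqslant1$ and $s\geqslant1$. There exist $\gamma=\gamma(s)>0$ and $\eps_0=\eps_0(\alpha,s)>0$ with the following property. If
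\begin{equation}\label{hyp}
0<\eps\leqslant\eps_0,\qquad |A|\leqslant\eps^{-1},\qquad 1\leqslant T\leqslant e^{1/\eps},\qquad 0\leqslant\kappa\leqslant\eps^{\gamma}T^{-2},
\end{equation}
then \eqref{eq} has a solution $\theta\in C([0,T];H^\infty)$ such that
\[
\|\theta_0\|_{H^s}\leqslant\eps,\qquad
\big\|\mathbf 1_{\{|D_{x_2}|\geqslant t\}}\theta(t)\big\|_{L^2}\geqslant\eps^\gamma\quad(0\leqslant t\leqslant T).
\]
In particular,
\begin{equation}\label{growth}
\|\theta(t)\|_{H^\beta}\geqslant\eps^\gamma t^\beta\qquad\text{for all }\beta>0\text{ and }0\leqslant t\leqslant T.
\end{equation}
\end{thm}

\begin{rem}\noindent
\begin{itemize}
\item[(i)] Let $\kappa=0$ and fix any $A$. However large $s$ and however small $\beta>0$ are, an $H^s$ norm of size $\eps$ turns into an $H^\beta$ norm of size $\eps^{-1}$ in the polynomial time $\eps^{-(\gamma+1)/\beta}$. This is impossible for $\beta=0$. On $\T^2$ it follows that every H\"older norm inflates as well, and so does $\|\nabla\theta\|_{L^\infty}$.
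\item[(ii)] There is no blow-up alternative in the statement. For $T=e^{1/\eps}$ the solution is smooth on all of $[0,T]$, although its gradient becomes exponentially large.
\item[(iii)] We do not treat data in $H^s(\R^2)$, the setting of \cite{CMX,F}. Our construction needs a steady zonal flow, and a nonzero one has infinite energy on $\R^2$. We also do not prove that any solution blows up.
\end{itemize}
\end{rem}

On the cylinder, the instability turns out to be the typical behavior.

\begin{thm}\label{generic}
Let $\Omega=\T\times\R$, $\kappa=0$ and $A\in\R$. There is a residual subset $\mathcal G$ of the Fr\'echet space $H^\infty$ such that, for each $\theta_0\in\mathcal G$, the smooth solution of \eqref{eq} either has a finite maximal time of existence or satisfies
\[
\limsup_{t\to\infty}\,t^{-\sigma}\|\theta(t)\|_{H^\beta}=\infty\qquad\text{whenever }0\leqslant\sigma<\beta .
\]
\end{thm}

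\begin{rem}
The set $\mathcal G$ is dense, so it contains arbitrarily small data. A single $\mathcal G$ can be used for countably many values of $A$.
\end{rem}

Theorem \ref{main} can be compared with the energy cascades for the cubic Schr\"odinger equation \cite{CKSTT}, and with the quasilinear results of Maspero--Murgante \cite{MM} and Langella--Maspero--Murgante--Terracina \cite{LMMT}. In those works a norm above the level of the conserved quantities starts small, and the same norm becomes large. Here the norm that grows may be arbitrarily close to the conserved one, while the data are small in an arbitrarily high norm. Theorem \ref{generic} is in the spirit of Yudovich's conjecture for the 2D Euler equation, for which we refer to \cite{DEJ} and Alazard--Said \cite{AS}. The use of Baire's theorem to pass from long-time instability to unbounded orbits follows Hani \cite{Ha}.

We now describe the proof. We perturb a steady flow $(U(x_2),0)$ by a wave packet of the form $a\chi(x_2)e^{iK(x_1-tU(x_2))}$, whose frequency grows like $Kt$. Shearing a packet by a steady flow is a classical mechanism, and it is the one used in \cite{CM,CMO}. The difficulty here is the length of the time interval. The amplitude $a$ has to be tiny and the gradient $aKt$ has to become huge. An energy estimate for the distance to an approximate solution therefore loses a factor of order $\exp(aKt^2)$.

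Instead, we construct an exact analytic solution backward from the time $T$, in coordinates that move with the shear. Backward analytic constructions go back to Caglioti--Maffei \cite{CaM} for the Vlasov--Poisson equation. Moving coordinates are a basic tool in the work of Bedrossian--Masmoudi \cite{BM} on inviscid damping. Two further ideas are needed.

First, $U$ is not monotone, and the nonlocal term $Au_2$ immediately spreads the perturbation to the critical points of $U$, where there is no shear. We deal with this by using different coordinates on the two sides of the strip of analyticity. On one side we use the Lagrangian coordinates of $U$. On the other we use those of the Couette flow whose slope is just above $\max U'$. Backward transport is bounded in this mixed norm, and $(-\Delta)^{-1/2}$ gains a factor $1/t$ on the Lagrangian side (Lemma \ref{mult}).

Second, this gain fails on the Couette side at the critical times of the Orr mechanism. There we propagate the stream function itself. This is possible because of the cancellation in the nonlinearity that underlies Resnick's weak formulation \cite{R}. It bounds the symbol in the equation for the stream function by a quantity that is invariant under shearing (Lemma \ref{bil}).

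As an application, we obtain a necessary relation between the dispersion and the dissipation.

\begin{cor}\label{cor}
Let $0<\alpha\leqslant1$, $s\geqslant1$ and $\beta>0$. There exist $\delta,\kappa_0>0$ such that, whenever $0<\kappa\leqslant\kappa_0$ and $|A|\leqslant\kappa^{-\delta}$, equation \eqref{eq} has a smooth solution on $[0,T]$, $T=\kappa^{-2/5}$, with
\[
\|\theta_0\|_{H^s}\leqslant\kappa^\delta,\qquad \|\theta(T)\|_{H^\beta}\geqslant\kappa^{-\beta/3}.
\]
\end{cor}

Hence on $\Omega$ any threshold for $|A|$ which yields a $\kappa$-independent bound in some $H^\beta$, for instance in the critical space $H^{2-\alpha}$, must diverge at least like a negative power of $\kappa$. This holds however smooth the data are.

Section 2 introduces the shear flow and the norms, and contains the multiplier and product estimates. Section 3 treats the linearized equation. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 4, and Theorem \ref{generic} in Section 5.

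From now on we write $(x,y)$ for $(x_1,x_2)$, and we set $\Lambda=(-\Delta)^{1/2}$, $D_y=-i\partial_y$ and $J(f,g)=\partial_xf\,\partial_yg-\partial_yf\,\partial_xg$. Then $u\cdot\nabla\theta=J(\Lambda^{-1}\theta,\theta)$. The letters $C$ and $c$ denote positive constants that depend at most on $\alpha$, unless a subscript indicates otherwise.

\section{Preliminaries}
In Sections 2--4, $N\geqslant N_0(\alpha)$ is a large parameter and
\[
\rho=N^{-4}.
\]
We write $X\lesssim X'$ if $X\leqslant N^{C_*}X'$ for an absolute constant $C_*$. In particular, $\lesssim$ absorbs fixed powers of $\rho^{-1}$, and it is uniform in all other parameters.

Let $U_0$ be the continuous odd function with
\[
U_0'=1\ \text{ for }|y|<\tfrac12,\qquad U_0'=-\tfrac14\ \text{ for }\tfrac12<|y|<\tfrac52,\qquad U_0=0\ \text{ for }|y|\geqslant\tfrac52 .
\]
If $\Y=\T$, we restrict $U_0$ to $[-\pi,\pi]$ and extend it periodically. With $k_N(y)=\frac N\pi\sech(Ny)$, we define
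\[
U=k_N*U_0,\quad P(y)=y-U(y),\quad p=P'=1-U',\quad \bar\theta=\partial_y|D_y|^{-1}U .
\]
The velocity generated by $\bar\theta$ is $(U(y),0)$. So $\bar\theta$ is a steady solution of \eqref{eq} for $\kappa=0$ and every $A$.

\begin{lemm}\label{shear}
Let $y\in\R$, $w\in\mathbb C$, $|w-y|\leqslant10\rho$, $0\leqslant\tau\leqslant10\rho$ and $0\leqslant l\leqslant3$. Then
\begin{gather}
0<p(y)\leqslant\tfrac54,\qquad|p(w)-p(y)|\leqslant\tfrac1{100}p(y),\qquad|p^{(l)}(w)|\lesssim p(y),\label{p1}\\
0.99\,\tau p(y)\leqslant\pm\im P(y\pm i\tau)\leqslant1.01\,\tau p(y),\label{p2}\\
p(y)\leqslant Ce^{-N/4}\quad\text{if }|y|\leqslant\tfrac14,\label{p3}\\
|\widehat U(\xi)|=|\widehat{\bar\theta}(\xi)|\leqslant C\min\{|\xi|,\xi^{-2}\}e^{-|\xi|/N}.\label{p4}
\end{gather}
In particular, $\|\bar\theta\|_{H^s}\leqslant C_sN^s$ and $|\im\bar\theta'(w)|\leqslant CN^{-2}$.
\end{lemm}
\begin{proof}
We have $p=k_N*(1-U_0')$, where $0\leqslant1-U_0'\leqslant\frac54$ and $1-U_0'=0$ on $(-\frac12,\frac12)$. This gives the first part of \eqref{p1} and \eqref{p3}. For real $z$ and complex $h$ with $|h|\leqslant\frac12$,
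\[
\frac{\sech(z+h)}{\sech z}=\frac1{\cosh h+\tanh z\sinh h}=1+O(|h|).
\]
Hence $|p(w)-p(y)|\leqslant CN|w-y|\,p(y)$ for $|w-y|\leqslant\frac1{2N}$. The rest of \eqref{p1} follows from this and Cauchy's estimates, and \eqref{p2} follows by integration. Finally, $\widehat{k_N}(\xi)=\sech(\frac{\pi\xi}{2N})$, the function $U_0$ is odd, and $U_0''$ is a finite measure on $\Y$. This gives \eqref{p4}. The last two bounds follow from \eqref{p4}, since $|\bar\theta''|\leqslant CN^2$ for $|\im w|\leqslant10\rho$.
\end{proof}

We fix an integer $K$ and a final time $T$, and we assume that
\begin{equation}\label{standing}
K\geqslant4N^6,\qquad K\leqslant t\leqslant T,\qquad KT\leqslant e^{N/5}.
\end{equation}
All radii of analyticity, such as $r$, $r'$ and $r+\delta$, lie in $[\rho,4\rho]$, and $\delta>0$. We work with real functions
\[
f(x,y)=\sum_{n\in K\Z}f_n(y)e^{inx},
\]
and we always write $n=jK$. Let $\langle j,\eta\rangle=1+|j|+|\eta|$. For $F=\sum_nF_n(y)e^{inz}$, we put
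\[
|F|_r=\sum_{n\in K\Z}\big\|e^{r(|j|+|\eta|)}\langle j,\eta\rangle^2\widehat{F_n}(\eta)\big\|_{L^2_\eta}.
\]
If $\Y=\T$, we allow $F_n$ to be $e^{iby}$ times a periodic function, with $b\in\R$. In that case $\eta$ ranges over $b+\Z$, and $L^2$ norms in $y$ are taken over one period. Note that
\begin{equation}\label{loss}
\langle j,\eta\rangle\,e^{r(|j|+|\eta|)}\leqslant C\delta^{-1}e^{(r+\delta)(|j|+|\eta|)}.
\end{equation}
The Lagrangian norm, the Couette norm and the full norm at time $t$ are
\begin{gather*}
L_r(f)=|f(z+tU(y),y)|_r,\qquad E_r(f)=|f(z+ty,y)|_r,\\
\|f\|_{t,r}=L_r(f)+E_r(f)+t\,E_r(\Lambda^{-1}f).
\end{gather*}
Thus $L_r$ measures $e^{intU}f_n$ and $E_r$ measures $e^{inty}f_n$. In $E_r$ we have $\eta=\xi+nt$, where $\xi$ is the frequency of $f_n$. The modes $n$ and $-n$ contribute equally, and $L_r$ and $E_r$ agree on the mode $n=0$.

Now fix $n>0$, and put
\[
\lambda=nt,\qquad\Lambda_n=(n^2+D_y^2)^{1/2},\qquad\Gamma=\lambda+D_y .
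\]
We also write $\Lambda_n$ for the symbol $(n^2+\xi^2)^{1/2}$. Let
\[
\|h\|_*=e^{rj}\sum_{l=0}^2(1+j)^{2-l}\|h^{(l)}\|_{L^2},
\]
so that $\|Gh\|_*\leqslant C\|G\|_{W^{2,\infty}}\|h\|_*$. For a function $g=g(w)$ we define
\begin{gather*}
L^\pm_r(g)=\|(e^{i\lambda U}g)(\cdot\pm ir)\|_*,\qquad E^\pm_r(g)=\|(e^{i\lambda w}g)(\cdot\pm ir)\|_*,\\
Z_r(g)=L_r^+(g)+E_r^-(g).
\end{gather*}
These quantities are only used when $e^{r|\xi|}(1+\xi^2)\widehat g\in L^2$. Then $g$ is analytic in the strip $|\im w|<r$ and all of them are finite. The shift by $\pm ir$ multiplies the Fourier transform by $e^{\mp r\eta}$. Hence, up to absolute constants, the $n$-th terms of $L_r(f)$ and $E_r(f)$ are $(L^+_r+L^-_r)(f_n)$ and $(E^+_r+E^-_r)(f_n)$.

\begin{lemm}\label{strip}
The following estimates hold.
\begin{itemize}
\item[(1)] $\|e^{\pm i\sigma P(\cdot\pm ir)}\|_{W^{2,\infty}}\lesssim1$ for all $\sigma\geqslant0$. Consequently,
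\[
E^+_r(g)\lesssim L_r^+(g),\qquad L_r^-(g)\lesssim E_r^-(g).
\]
\item[(2)] If $F=e^{i\lambda U}g$ and $0\leqslant\tau\leqslant2r$, then
\[
e^{rj}\sum_{l=0}^2(1+j)^{2-l}\big\|e^{\lambda\tau p/3}F^{(l)}(\cdot+ir-i\tau)\big\|_{L^2}\lesssim Z_r(g).
\]
\item[(3)] $Z_r(\Gamma g)+(1+j)Z_r(g)\lesssim\delta^{-1}Z_{r+\delta}(g)$.
\end{itemize}
\end{lemm}
\begin{proof}
(1) By \eqref{p2}, the modulus of the exponential is at most $e^{-0.99\sigma rp(y)}$. By \eqref{p1}, two derivatives produce factors $\lesssim(1+\sigma p(y))^2$, and the exponential absorbs them at the cost of $C\rho^{-2}$. The consequence follows from $e^{i\lambda w}=e^{i\lambda P}e^{i\lambda U}$.

(2) Let $G(w)=F^{(l)}(w)\exp\big(\frac25i\lambda P(w-ir)\big)$. On the line $\im w=r$ we have $|G|=|F^{(l)}|$. At $w=y+ir-i\tau$, \eqref{p2} gives $|G|\geqslant e^{\lambda\tau p(y)/3}|F^{(l)}|$. On the line $\im w=-r$ we write
\[
F^{(l)}=e^{-i\lambda P}(\partial_w-i\lambda p)^l(e^{i\lambda w}g).
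\]
There the product of the two exponentials containing $P$ has modulus at most
\[
\exp\big((\tfrac45\cdot1.01-0.99)\lambda rp(y)\big)\leqslant e^{-\lambda rp(y)/6}.
\]
It absorbs the powers of $\lambda p(y)$, as in (1). So the $L^2$ norms of $e^{rj}(1+j)^{2-l}G$ on both boundary lines are $\lesssim Z_r(g)$. By Plancherel's theorem, the $L^2$ norm of $G$ on an intermediate line is at most the sum of the norms on the two boundary lines.

(3) By (1), $Z_{r+\delta}$ controls all four norms $L^\pm_{r+\delta}$ and $E^\pm_{r+\delta}$. The operator $\Gamma$ has the symbol $\eta=\xi+\lambda$, so \eqref{loss} bounds $(1+j)Z_r(g)$ and $E^-_r(\Gamma g)$. Next, $e^{i\lambda U}\Gamma g=D_yF+\lambda pF$. The term $D_yF$ is again bounded by \eqref{loss}. For the term $\lambda pF$ we use \eqref{p1}, the inequality $\lambda p\leqslant3\delta^{-1}e^{\lambda\delta p/3}$, and (2) with the radius $r+\delta$ and $\tau=\delta$.
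\end{proof}

By Lemma \ref{strip} (1), $Z_r(f_n)$ is equivalent, in the sense of $\lesssim$, to the $n$-th term of $L_r(f)+E_r(f)$. Fourier multipliers are easy to estimate in $E_r^-$. The next lemma estimates them in $L^+_r$, where it exhibits a gain in spite of the critical points of $U$.

\begin{lemm}\label{mult}
Let $\nu=1$ or $\nu=2-\alpha$. Then
\begin{gather*}
L_r^+(\Lambda_n^{-\nu}g)\lesssim\lambda^{-1}Z_r(g),\qquad L_r^+(D_y\Lambda_n^{-\nu}g)\lesssim Z_r(g),\\
L_r^+\big((1+D_y\Lambda_n^{-1})g\big)\lesssim t^{-1}Z_r(g).
\end{gather*}
\end{lemm}
\begin{proof}
For $\xi<0$ we have $\Lambda_n^{-\nu}=(-\xi-in)^{-\nu/2}(-\xi+in)^{-\nu/2}$. The two factors are constant multiples of the Laplace transforms of $\tau^{\nu/2-1}e^{\pm in\tau}$. Therefore
\begin{gather*}
\Lambda_n^{-\nu}=\int_0^\infty e^{\xi\tau}k(\tau)\,d\tau,\qquad
-\xi\Lambda_n^{-\nu}=k(0+)+\int_0^\infty e^{\xi\tau}k'(\tau)\,d\tau,\\
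k(\tau)=c_\nu\tau^{\nu-1}\int_0^1(\sigma(1-\sigma))^{\frac\nu2-1}e^{in\tau(2\sigma-1)}\,d\sigma .
\end{gather*}
Here $|k|\leqslant C\tau^{\nu-1}$ and $|k'|\leqslant C((\nu-1)\tau^{\nu-2}+n\tau^{\nu-1})$. For $\nu=1$ we have $c_1=1/\pi$ and $k(0+)=1$.

It follows that each of the three symbols $m(\xi)$ in the statement satisfies $|m|\leqslant2$ on $\R$, and that
\[
m(\xi)=\int_{[0,\infty)}e^{\xi\tau}\,d\mathfrak m(\tau)\quad(\xi<0),\qquad\int e^{-\tau}\,d|\mathfrak m|\leqslant Cn
\]
for a measure $\mathfrak m$. Moreover, $\int e^{-\lambda\tau/8}\,d|\mathfrak m|$ is at most $C\lambda^{-1}$, $C$ and $Ct^{-1}$ in the three cases. So it suffices to prove
\begin{equation}\label{multgoal}
L^+_r(m(D_y)g)\lesssim\Big(\int e^{-\lambda\tau/8}\,d|\mathfrak m|+\lambda^{-1}\Big)Z_r(g).
\end{equation}

For $w=y+ir$, taking Fourier transforms shows that
\begin{equation}\label{repr}
(m(D_y)g)(w)=\int_{[0,2r]}g(w-i\tau)\,d\mathfrak m(\tau)+(\widetilde m(D_y)g)(y-ir),
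\end{equation}
where
\[
\widetilde m(\xi)=e^{-2r\xi}\Big(m(\xi)-\int_{[0,2r]}e^{\xi\tau}\,d\mathfrak m(\tau)\Big).
\]
We have $|\widetilde m|\leqslant Cn$ on $\R$. Indeed, for $\xi\leqslant-1$ the symbol $\widetilde m$ equals $\int_{(2r,\infty)}e^{\xi(\tau-2r)}d\mathfrak m$. For $\xi\geqslant-1$ we use $e^{\xi(\tau-2r)}\leqslant C$ for $0\leqslant\tau\leqslant2r$.

We multiply \eqref{repr} by $e^{i\lambda U(w)}$. With $F=e^{i\lambda U}g$, the integrand becomes
\[
e^{i\lambda(U(w)-U(w-i\tau))}F(w-i\tau).
\]
By \eqref{p1}, this exponential and its first two derivatives in $y$ are
\[
\lesssim(1+\lambda\tau)^2e^{-\lambda\tau(1-1.01p(y))}.
\]
Since $p\leqslant\frac54$, we have $1-1.01p+\frac13p\geqslant\frac17$. Lemma \ref{strip} (2) therefore bounds the $\|\cdot\|_*$ norm of the integrand by $e^{-\lambda\tau/8}Z_r(g)$, in the sense of $\lesssim$.

The last term of \eqref{repr} becomes
\[
e^{-i\lambda P(w)-2\lambda r}\,\big(e^{i\lambda\,\cdot}\,\widetilde m(D_y)g\big)(y-ir).
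\]
By \eqref{p1} and \eqref{p2}, the first factor has $W^{2,\infty}$ norm $\lesssim\lambda^2e^{-\lambda r/2}$. The second factor has $\|\cdot\|_*$ norm at most $CnE^-_r(g)$. Since $n\lambda^2e^{-\lambda r/2}\leqslant C\rho^{-4}\lambda^{-1}$, we obtain \eqref{multgoal}.
\end{proof}

Lemma \ref{mult}, Lemma \ref{strip} (1) and the definition of $\|\cdot\|_{t,r}$ show that
\begin{equation}\label{gain}
L_r(\Lambda^{-1}f)+E_r(\Lambda^{-1}f)\lesssim t^{-1}\|f\|_{t,r}.
\end{equation}
We can now estimate the symmetrized nonlinearity
\[
Q(f,g)=\tfrac12J(\Lambda^{-1}f,g)+\tfrac12J(\Lambda^{-1}g,f).
\]

\begin{lemm}\label{bil}
We have $\|Q(f,g)\|_{t,r}\lesssim\dfrac K{t\delta}\,\|f\|_{t,r+\delta}\|g\|_{t,r+\delta}$.
\end{lemm}
\begin{proof}
Suppose that $H$ is obtained from $F$ and $G$ by a bilinear Fourier multiplier whose symbol satisfies
\[
|m(n',\eta';n'',\eta'')|\leqslant|n'\eta''-n''\eta'|.
\]
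The right-hand side is at most $K\langle j',\eta'\rangle\langle j'',\eta''\rangle$. We have
\[
\langle j'+j'',\eta'+\eta''\rangle^2\leqslant2\langle j',\eta'\rangle^2+2\langle j'',\eta''\rangle^2,\qquad
\|\phi\|_{L^1_\eta}\leqslant C\|\langle j,\eta\rangle\phi\|_{L^2_\eta}.
\]
We apply Young's inequality, with the factor that carries three derivatives in $L^2_\eta$ and the other factor in $L^1_\eta$. Together with \eqref{loss}, this gives
\begin{equation}\label{prod}
|H|_r\leqslant CK\delta^{-1}|F|_{r+\delta}|G|_{r+\delta}.
\end{equation}
The Jacobian $J$ is invariant under the changes of variables $x=z+tU(y)$ and $x=z+ty$. So \eqref{prod} and \eqref{gain} give the required bound for $L_r(Q)+E_r(Q)$.

Let $\zeta'=(n',\xi')$ and $\zeta''=(n'',\xi'')$. As a bilinear function of $\Lambda^{-1}f$ and $\Lambda^{-1}g$, the term $\Lambda^{-1}Q(f,g)$ has the symbol
\[
\frac12(n'\xi''-n''\xi')\,\frac{|\zeta'|-|\zeta''|}{|\zeta'+\zeta''|}.
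\]
(If $\Omega=\T^2$, then $Q(f,g)$ has mean zero.) The quotient is at most $1$ in modulus. Moreover, $n'\xi''-n''\xi'=n'\eta''-n''\eta'$ for $\eta'=\xi'+n't$ and $\eta''=\xi''+n''t$. Hence \eqref{prod} applies again, and
\[
tE_r(\Lambda^{-1}Q(f,g))\leqslant\frac{CKt}\delta E_{r+\delta}(\Lambda^{-1}f)E_{r+\delta}(\Lambda^{-1}g)\leqslant\frac{CK}{t\delta}\|f\|_{t,r+\delta}\|g\|_{t,r+\delta}.\qedhere
\]
\end{proof}

\section{Linear estimates}
Put $B(y)=A+\bar\theta'(y)$. The function $\theta=\bar\theta+v$ solves the equation in \eqref{eq} if and only if
\begin{equation}\label{pert}
\partial_tv+U\partial_xv+B\,\partial_x\Lambda^{-1}v+\kappa\Lambda^\alpha v+Q(v,v)+\kappa\Lambda^\alpha\bar\theta=0 .
\end{equation}
On a mode $n>0$ we split off the leading part of the dispersion by writing
\[
B\,in\Lambda_n^{-1}=\frac{iB}t+\frac{iB}t\,\mu,\qquad\mu=\lambda\Lambda_n^{-1}-1 .
\]
We define operators $\mathcal S(t,t')$ and $\mathcal W(t)$ on real functions as follows. For $n>0$,
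\begin{align*}
(\mathcal S(t,t')f)_n&=\exp\big(in(t'-t)U+iB\log(t'/t)\big)f_n,\\
(\mathcal W(t)f)_n&=\frac{iB}t\,\mu f_n+\kappa\Lambda_n^\alpha f_n .
\end{align*}
The modes $n<0$ are defined by complex conjugation. On the mode $n=0$, the operator $\mathcal S$ is the identity and $\mathcal W=\kappa|D_y|^\alpha$. With the final condition $v(T)=v_T$, equation \eqref{pert} takes the form
\begin{equation}\label{duh}
v(t)=\mathcal S(t,T)v_T+\int_t^T\mathcal S(t,t')\big[\mathcal W(t')v+Q(v,v)+\kappa\Lambda^\alpha\bar\theta\big](t')\,dt' .
\end{equation}

We call a frequency $\xi$ of a mode $n>0$ \emph{critical} at time $t$ if $\Lambda_n<\lambda/2$. Such a frequency satisfies
\begin{equation}\label{crit}
\eta=\xi+\lambda>\lambda/2\geqslant Kt/2 .
\end{equation}

\begin{prop}\label{prop1}
Let $K\leqslant t\leqslant t'\leqslant T$ and $r'=r+\frac\rho N\log(t'/t)$. Then
\[
\|\mathcal S(t,t')f\|_{t,r}\lesssim\|f\|_{t',r'}.
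\]
\end{prop}
\begin{proof}
The claim is obvious for the mode $n=0$. Let $n>0$ and
\[
g=f_n,\qquad\sigma=t'-t,\qquad b=e^{iB\log(t'/t)},\qquad G=be^{in\sigma U}.
\]
In this proof we display the time at which each norm is taken. Since $A$ is real and $\log(t'/t)\leqslant N$, Lemma \ref{shear} shows that $b$ has $W^{2,\infty}$ norm $\lesssim1$ on every line $|\im w|\leqslant4\rho$. We have
\[
e^{intU}G=b\,e^{int'U},\qquad e^{intw}G=b\,e^{-in\sigma P}e^{int'w}.
\]
By Lemma \ref{strip} (1), for every $h$ and every admissible radius,
\begin{equation}\label{transp}
L^+(Gh;t)\lesssim L^+(h;t'),\qquad E^-(Gh;t)\lesssim E^-(h;t').
\end{equation}
This bounds $L_r(\mathcal Sf)+E_r(\mathcal Sf)$. It also bounds the contribution of the non-critical frequencies to $tE_r(\Lambda^{-1}\mathcal Sf)$, because $t/\Lambda_n\leqslant2/n$ for those frequencies.

By \eqref{crit}, the contribution of the critical frequencies is at most
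\begin{equation}\label{critpart}
Ct\,e^{-(r'-r)Kt/2}E^-_{r'}(\Lambda_n^{-1}Gg;t).
\end{equation}
Write $g=ng_1+\partial_yg_2$, with $g_1=n\Lambda_n^{-2}g$ and $g_2=-\partial_y\Lambda_n^{-2}g$. Then $|\widehat{g_1}|$ and $|\widehat{g_2}|$ are at most $\Lambda_n^{-1}|\widehat g|$, and
\begin{gather*}
Gg=n\big(Gg_1-n^{-1}G'g_2\big)+\partial_y(Gg_2),\\
n^{-1}G'=i\big(\sigma U'+n^{-1}\bar\theta''\log(t'/t)\big)G .
\end{gather*}
The multipliers $n\Lambda_n^{-1}$ and $\partial_y\Lambda_n^{-1}$ are bounded, so \eqref{transp} gives
\[
E^-_{r'}(\Lambda_n^{-1}Gg;t)\lesssim(1+\sigma)E^-_{r'}(\Lambda_n^{-1}g;t').
\]
Finally, \eqref{standing} implies
\[
(r'-r)\frac{Kt}2=\frac K{2N^5}\,t\log\Big(1+\frac\sigma t\Big)\geqslant N\min\{\sigma,1\},\qquad1+\sigma\leqslant T\leqslant e^N .
\]
Thus $(1+\sigma)e^{-(r'-r)Kt/2}\leqslant2$, and \eqref{critpart} is $\lesssim t'E^-_{r'}(\Lambda_n^{-1}g;t')$. We conclude by summing over $n$.
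\end{proof}

\begin{prop}\label{prop2}
If $0\leqslant\kappa\leqslant(KT)^{-2}$, then
\[
\|\mathcal W(t)f\|_{t,r}\lesssim\frac{1+|A|}{Kt\delta}\,\|f\|_{t,r+\delta}.
\]
\end{prop}
\begin{proof}
We begin with the two terms of the norm that involve $E_r$. For $n>0$,
\begin{equation}\label{mubound}
|\mu|\leqslant\frac{2(1+|\eta|)}K .
\end{equation}
Indeed, at a non-critical frequency, $|\lambda-\Lambda_n|\leqslant n+|\eta|$ gives $|\mu|\leqslant2/t+2|\eta|/\lambda$. At a critical frequency, \eqref{crit} gives $0\leqslant\mu\leqslant\lambda/n\leqslant2|\eta|/n$.

Next, $\Lambda_n(\xi')\leqslant(1+|\xi-\xi'|)\Lambda_n(\xi)$ for $n\ne0$. By \eqref{p4} and Young's inequality, multiplication by $B$ therefore has norm $\lesssim1+|A|$ on the nonzero modes, both for $E_r(\cdot)$ and for $E_r(\Lambda^{-1}\cdot)$. For every $n$, including $n=0$, the symbol of $\kappa\Lambda^\alpha$ is at most
\[
C\kappa Kt\,\langle j,\eta\rangle\leqslant C(Kt)^{-1}\langle j,\eta\rangle .
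\]
Together with \eqref{loss}, these facts give the claimed bound for $E_r(\mathcal Wf)$ and for $tE_r(\Lambda^{-1}\mathcal Wf)$.

By Lemma \ref{strip} (1), it remains to bound $L^+_r$ for $n>0$. With $\nu=2-\alpha$, we have the identities
\[
\mu=\Lambda_n^{-1}\Gamma-(1+D_y\Lambda_n^{-1}),\qquad\Lambda_n^\alpha=n^2\Lambda_n^{-\nu}+D_y\Lambda_n^{-\nu}(\Gamma-\lambda).
\]
Lemma \ref{mult} and Lemma \ref{strip} (3) yield
\begin{align*}
L_r^+(\mu g)&\lesssim\lambda^{-1}Z_r(\Gamma g)+t^{-1}Z_r(g)\lesssim(K\delta)^{-1}Z_{r+\delta}(g),\\
L_r^+(\Lambda_n^\alpha g)&\lesssim Z_r(\Gamma g)+\lambda Z_r(g)\lesssim Kt\,\delta^{-1}Z_{r+\delta}(g).
\end{align*}
Since $\|B(\cdot+ir)\|_{W^{2,\infty}}\lesssim1+|A|$ and $\kappa Kt\leqslant(Kt)^{-1}$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}
We first construct the solution near $\bar\theta$, and then we rescale it.

\begin{prop}\label{construct}
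There is an absolute constant $m_0\geqslant7$ with the following property. Let $N\geqslant N_0(\alpha)$, let $K$ be an integer, and suppose that
\begin{gather*}
K\geqslant N^{m_0}(1+|A|),\qquad K\leqslant T,\qquad KT\leqslant e^{N/5},\\
0<a\leqslant K^{-2},\qquad0\leqslant\kappa\leqslant aT^{-2}.
\end{gather*}
Then \eqref{pert} has a real solution $v\in C^1([K,T];H^\infty)$ such that, for all $s\geqslant0$ and $K\leqslant t\leqslant T$,
\[
\|v(K)\|_{H^s}\leqslant C_sK^{3s+1}a,\qquad\big\|\mathbf 1_{\{|D_y|\geqslant Kt/2\}}v_K(t)\big\|_{L^2}\geqslant ca .
\]
Here $v_K$ is the Fourier mode $n=K$ of $v$.
\end{prop}
\begin{proof}
\emph{Step 1: the final state.} Let
\[
\chi=U'e^{-KTp},\qquad v_T=2a\chi(y)\cos\big(K(x-TU(y))\big).
\]
By \eqref{p3}, we have $KTp\leqslant\frac12$ and $U'\geqslant\frac12$ for $|y|\leqslant\frac14$. Hence $\|\chi\|_{L^2}\geqslant c$.

On the lines $w=y\pm4i\rho$, both $e^{-KTp(w)}$ and $e^{-KTp(w)+iKTP(w)}$ have modulus at most $e^{-KTp(y)/2}$, by \eqref{p1} and \eqref{p2}. As in Lemma \ref{strip} (1), their $W^{2,\infty}$ norms are $\lesssim1$. The $H^2$ norm of $U'$ on these lines is $\lesssim1$ by \eqref{p4}. Thus $L_{4\rho}(v_T)+E_{4\rho}(v_T)\lesssim a$ at time $T$. By \eqref{mubound}, $T/\Lambda_K=(1+\mu)/K\leqslant C(1+|\eta|)$. So \eqref{loss} gives
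\begin{equation}\label{final}
\|v_T\|_{T,3\rho}\lesssim a .
\end{equation}

\emph{Step 2: the series.} For $0\leqslant\varrho\leqslant\rho$ we set
\[
[f]_{t,\varrho}=\|f\|_{t,r},\qquad r=\rho+\frac\rho N\log t+\varrho\in[\rho,3\rho].
\]
Proposition \ref{prop1} says that $[\mathcal S(t,t')f]_{t,\varrho}\lesssim[f]_{t',\varrho}$ for $t\leqslant t'$. We expand the solution of \eqref{duh} as $v=\sum_{m\geqslant0}v^{(m)}$, where
\begin{align*}
v^{(0)}(t)&=\mathcal S(t,T)v_T+\kappa(T-t)\Lambda^\alpha\bar\theta,\\
v^{(m+1)}(t)&=\int_t^T\mathcal S(t,t')\Big[\mathcal W(t')v^{(m)}+\sum_{i=0}^mQ(v^{(i)},v^{(m-i)})\Big](t')\,dt' .
\end{align*}
Each $v^{(m)}$ belongs to $C([K,T];H^\infty)$. By \eqref{p4}, we have $\|\Lambda^\alpha\bar\theta\|_{t,3\rho}\lesssim t$. Together with \eqref{final} and $\kappa T^2\leqslant a$, this gives $[v^{(0)}(t)]_{t,\rho}\lesssim a$.

By this bound, Propositions \ref{prop1} and \ref{prop2}, and Lemma \ref{bil}, there is an absolute constant $C_1$ with the following property. If
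\[
M=N^{C_1}a,\qquad\omega=N^{2C_1}\frac{1+|A|}K,
\]
then $[v^{(0)}(t)]_{t,\rho}\leqslant M$, and for $\varrho+\delta\leqslant\rho$,
\begin{equation}\label{CK}
\begin{split}
[\mathcal S(t,t')\mathcal W(t')f]_{t,\varrho}&\leqslant\frac\omega{t'\delta}\,[f]_{t',\varrho+\delta},\\
[\mathcal S(t,t')Q(f,g)]_{t,\varrho}&\leqslant\frac\omega{Mt'\delta}\,[f]_{t',\varrho+\delta}[g]_{t',\varrho+\delta}.
\end{split}
\end{equation}
In the second line we used $aK\leqslant K^{-1}$.

We now follow the classical scheme for the abstract Cauchy--Kovalevskaya theorem (compare \cite{Ni}), in the time variable $\ell(t)=\log(T/t)$. Let $c_0=1$ and $c_{m+1}=2e\sum_{i=0}^mc_ic_{m-i}$. Then $c_m$ is $(2e)^m$ times a Catalan number, so $c_m\leqslant(8e)^m$. We claim that
\begin{equation}\label{ind}
[v^{(m)}(t)]_{t,\varrho}\leqslant Mc_m\Big(\frac{\omega\,\ell(t)}{\rho-\varrho}\Big)^m\qquad(0\leqslant\varrho<\rho).
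\end{equation}
For $m=0$ this holds, even with $\varrho=\rho$. Assume it up to the index $m$, and apply \eqref{CK} with $\delta=(\rho-\varrho)/(m+1)$. Since $(1+1/m)^m\leqslant e$ and $c_m\leqslant\sum_ic_ic_{m-i}$, we get
\[
[v^{(m+1)}(t)]_{t,\varrho}\leqslant Mc_{m+1}\frac{(m+1)\,\omega^{m+1}}{(\rho-\varrho)^{m+1}}\int_t^T\ell(t')^m\,\frac{dt'}{t'}.
\]
The integral equals $\ell(t)^{m+1}/(m+1)$, which proves \eqref{ind}.

We have $\ell(t)\leqslant N$ and $\omega\leqslant N^{2C_1-m_0}$. So, if $m_0$ is large enough in terms of $C_1$, then $2M\leqslant Ka$ and
\begin{equation}\label{close}
\sum_{m\geqslant1}[v^{(m)}(t)]_{t,\rho/2}\leqslant M\sum_{m\geqslant1}(16e\,\omega N^5)^m\leqslant\frac aN .
\end{equation}
In particular, $E_\rho(v(t))\leqslant Ka$. Since $1+|n|+|\xi|\leqslant2Kt\langle j,\eta\rangle$, we have
\begin{equation}\label{sob}
\|f\|_{H^s}\leqslant C_s(Kt/\rho)^sE_\rho(f).
\end{equation}
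Therefore the series converges absolutely in $C([K,T];H^s)$ for every $s$. Its sum solves \eqref{duh}, and hence \eqref{pert}.

\emph{Step 3: the two bounds.} The upper bound is \eqref{sob} at $t=K$, because $\rho^{-1}\leqslant K$. For the lower bound, note that
\[
v_K^{(0)}(t)=a\chi\,e^{-iKtU}e^{iB\log(T/t)}
\]
has modulus $a|\chi|$. By \eqref{close}, $\|v_K(t)\|_{L^2}\geqslant ca$ with a smaller $c$. The part of $v_K(t)$ with $|\xi|<Kt/2$ satisfies $\eta>Kt/2$. Its $L^2$ norm is therefore at most $C(Kt)^{-2}E_\rho(v(t))\leqslant CK^{-3}a$, which is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps,A,T,\kappa$ satisfy \eqref{hyp}, and set
\begin{gather*}
N=10/\eps,\qquad h=N^{-s-2},\qquad K=\lceil N^{m_0+s+4}\rceil,\qquad a=K^{-3s-1},\\
A'=A/h,\qquad\kappa'=\kappa/h,\qquad T'=K+hT .
\end{gather*}
The numbers $h$, $K$ and $a$ are comparable to powers of $\eps$ whose exponents depend only on $s$. So we can fix $\gamma=\gamma(s)$ such that $\eps^\gamma\leqslant ha/(4K^2)$ for all small $\eps$.

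We check the assumptions of Proposition \ref{construct} for $(A',\kappa',T')$ and small $\eps$. We have $|A'|\leqslant N^{s+3}$ and $K\leqslant T'\leqslant2KT$. Consequently,
\[
K\geqslant N^{m_0}(1+|A'|),\qquad KT'\leqslant2K^2e^{N/10}\leqslant e^{N/5},\qquad\kappa'\leqslant\frac a{4K^2T^2}\leqslant\frac a{T'^2}.
\]
Also $a\leqslant K^{-2}$. Let $v$ be the solution given by the proposition. By \eqref{scale},
\[
\theta(t)=h\big(\bar\theta+v(K+ht)\big),\qquad0\leqslant t\leqslant T,
\]
solves \eqref{eq} with the parameters $\kappa$ and $A$. Its initial value satisfies
\[
\|\theta(0)\|_{H^s}\leqslant C_sh(N^s+1)\leqslant\eps .
\]
The function $\bar\theta$ has no mode $n=K$. Moreover, $K(K+ht)/2\geqslant t$ because $Kh\geqslant2$. Hence
\[
\|\mathbf 1_{\{|D_y|\geqslant t\}}\theta(t)\|_{L^2}\geqslant c\,ha\geqslant\eps^\gamma,
\]
and \eqref{growth} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
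Let $\delta=\min\{\beta,1\}/(15\gamma)$, $\eps=\kappa^\delta$ and $T=\kappa^{-2/5}$. Then \eqref{hyp} holds for small $\kappa$, and $\eps^\gamma T^\beta=\kappa^{\delta\gamma-2\beta/5}\geqslant\kappa^{-\beta/3}$.
\end{proof}

\section{Proof of Theorem \ref{generic}}
In this section $\Omega=\T\times\R$, $\kappa=0$, and $A$ is fixed. The term $A\mathcal R_1\theta$ is skew-symmetric and commutes with derivatives. So the standard energy method (see \cite{CMT} for $A=0$) gives a unique maximal solution $\theta\in C([0,T^*);H^\infty)$ for each $\theta_0\in H^\infty$. This solution continues as long as its $H^3$ norm stays bounded. We need the following standard stability statement.

\begin{lemm}\label{stab}
Let $k\geqslant3$ be an integer and let $T,R,\eps'>0$. There exists $d>0$ with the following property. Let $\Theta\in C^1([0,T];H^\infty)$ satisfy $\sup_t\|\Theta(t)\|_{H^{k+1}}\leqslant R$, and put
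\[
\mathcal E=\partial_t\Theta+J(\Lambda^{-1}\Theta,\Theta)+A\mathcal R_1\Theta .
\]
If $\theta_0\in H^\infty$ and
\[
\|\theta_0-\Theta(0)\|_{H^k}+\sup_t\|\mathcal E(t)\|_{H^k}\leqslant d,
\]
then the solution with datum $\theta_0$ exists on $[0,T]$ and $\sup_t\|\theta(t)-\Theta(t)\|_{H^k}\leqslant\eps'$.
\end{lemm}
\begin{proof}
The velocities are divergence free, and the Riesz transforms are bounded on $H^k$. Hence $g=\theta-\Theta$ satisfies
\[
\frac d{dt}\|g\|_{H^k}\leqslant C_k(R+\|g\|_{H^k})\|g\|_{H^k}+\|\mathcal E\|_{H^k}.
\]
Gronwall's inequality and a continuity argument complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
For rational numbers $0\leqslant\sigma<\beta$ and a positive integer $M$, let $\mathcal F=\mathcal F(\sigma,\beta,M)$ be the set of data in $H^\infty$ whose solution is global and satisfies
\[
\|\theta(t)\|_{H^\beta}\leqslant M(1+t)^\sigma\qquad\text{for all }t\geqslant0 .
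\]
We show that $\mathcal F$ is nowhere dense. Let $V$ be an open set that meets $\mathcal F$. It suffices to find a nonempty open subset of $V$ that is disjoint from $\mathcal F$.

Take $\theta^1_0\in V\cap\mathcal F$, and let $\theta^1$ be its solution. There is $s\geqslant1$ such that $V$ contains $\{f\in H^\infty:\|f-\theta_0^1\|_{H^s}\leqslant\eps\}$ for all small $\eps$. Let $\theta^2$ be the solution from Theorem \ref{main} for this $s$, with $T=e^{1/\eps}$. Since $\sigma<\beta$, we can fix $\eps$ so small that
\[
\|\theta^2(T)\|_{H^\beta}\geqslant\eps^\gamma T^\beta>2M(1+T)^\sigma+1 .
\]
For $h>0$ we define
\[
\Theta_h(t,x,y)=\theta^1(t,x,y)+\theta^2(t,x,y-h).
\]
Then $\Theta_h(0)\in V$ and $\|\Theta_h(T)\|_{H^\beta}>M(1+T)^\sigma+1$.

Fix an integer $k\geqslant\max\{3,\beta\}$. The functions $\Theta_h$ are bounded in $C([0,T];H^{k+1})$, uniformly in $h$. The error $\mathcal E_h$ of $\Theta_h$ consists of the two cross terms, in which the velocity of one solution transports the other. For $0\leqslant t\leqslant T$, the functions $\theta^1(t)$, $\theta^2(t)$ and their velocities range over compact subsets of $H^{k+1}$. They can therefore be approximated, uniformly in $t$, by finitely many compactly supported functions. The cross terms of these approximations vanish for large $h$. Since $H^k$ is an algebra, it follows that
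\[
\sup_{0\leqslant t\leqslant T}\|\mathcal E_h(t)\|_{H^k}\to0\qquad\text{as }h\to\infty .
\]

We fix a large $h$ and apply Lemma \ref{stab}. Every datum in some neighborhood of $\Theta_h(0)$ has a solution on $[0,T]$ with
\[
\|\theta(T)\|_{H^\beta}>M(1+T)^\sigma .
\]
The intersection of this neighborhood with $V$ is disjoint from $\mathcal F$, so $\mathcal F$ is nowhere dense.

Let $\mathcal G$ be the complement of the union of the countably many sets $\mathcal F(\sigma,\beta,M)$. Then $\mathcal G$ is residual. Let $\theta$ be a global solution with datum in $\mathcal G$, and let $0\leqslant\sigma<\beta$ be real. We choose rational numbers with $\sigma\leqslant\sigma'<\beta'\leqslant\beta$. Then $(1+t)^{-\sigma'}\|\theta(t)\|_{H^{\beta'}}$ is unbounded on $[0,\infty)$, while it is bounded on bounded intervals. This proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} T. Alazard and A. R. Said, \emph{Generic small-scale creation in the two-dimensional Euler equation}, arXiv:2603.13079.
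\bibitem{BM} J. Bedrossian and N. Masmoudi, \emph{Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015).
\bibitem{CaM} E. Caglioti and C. Maffei, \emph{Time asymptotics for solutions of Vlasov--Poisson equation in a circle}, J. Stat. Phys. \textbf{92} (1998).
\bibitem{CMX} M. Cannone, C. Miao and L. Xue, \emph{Global regularity for the supercritical dissipative quasi-geostrophic equation with large dispersive forcing}, Proc. Lond. Math. Soc. \textbf{106} (2013).
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. \textbf{181} (2010).
\bibitem{CMT} P. Constantin, A. Majda and E. Tabak, \emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}, Nonlinearity \textbf{7} (1994).
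\bibitem{CM} D. C\'ordoba and L. Mart\'inez-Zoroa, \emph{Non existence and strong ill-posedness in $C^k$ and Sobolev spaces for SQG}, Adv. Math. \textbf{407} (2022).
\bibitem{CMO} D. C\'ordoba, L. Mart\'inez-Zoroa and W. S. O\.za\'nski, \emph{Instantaneous continuous loss of regularity for the SQG equation}, arXiv:2409.18900.
\bibitem{DEJ} T. D. Drivas, T. M. Elgindi and I.-J. Jeong, \emph{Twisting in Hamiltonian flows and perfect fluids}, arXiv:2305.09582.
\bibitem{EW} T. M. Elgindi and K. Widmayer, \emph{Sharp decay estimates for an anisotropic linear semigroup and applications to the surface quasi-geostrophic and inviscid Boussinesq systems}, SIAM J. Math. Anal. \textbf{47} (2015).
\bibitem{F} M. Fujii, \emph{Global solutions to the dissipative quasi-geostrophic equation with dispersive forcing}, arXiv:1908.11524.
\bibitem{Ha} Z. Hani, \emph{Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. \textbf{211} (2014).
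\bibitem{HK} S. He and A. Kiselev, \emph{Small scale creation for solutions of the SQG equation}, arXiv:1903.07485.
\bibitem{JW} C. Jurja and K. Widmayer, \emph{Long-time stability of a stably stratified rest state in the inviscid 2D Boussinesq equation}, arXiv:2408.15154.
\bibitem{KN1} A. Kiselev and F. Nazarov, \emph{Global regularity for the critical dispersive dissipative surface quasi-geostrophic equation}, Nonlinearity \textbf{23} (2010).
\bibitem{KN2} A. Kiselev and F. Nazarov, \emph{A simple energy pump for the surface quasi-geostrophic equation}, arXiv:1106.4591.
\bibitem{LMMT} B. Langella, A. Maspero, F. Murgante and S. Terracina, \emph{Transfer of energy for pure-gravity water waves with constant vorticity}, arXiv:2604.08343.
\bibitem{MM} A. Maspero and F. Murgante, \emph{One dimensional energy cascades in a fractional quasilinear NLS}, arXiv:2408.01097.
\bibitem{Ni} T. Nishida, \emph{A note on a theorem of Nirenberg}, J. Differential Geom. \textbf{12} (1977).
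\bibitem{R} S. G. Resnick, \emph{Dynamical problems in non-linear advective partial differential equations}, Ph.D. thesis, University of Chicago, 1995.
\end{thebibliography}

\end{document}
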